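\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Discrete Atlas models with arbitrary rates and densities]{Equilibrium fluctuations for discrete Atlas models with arbitrary rates and densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60H15, 82C22}
\keywords{Atlas model, zero-range process, equilibrium fluctuations, Boltzmann--Gibbs principle, Stein kernel}

\begin{document}

\begin{abstract}
We study zero-range processes on the half-line with a source at the origin, in equilibrium, letting the interaction rate, the density and the time scale vary freely. For nondecreasing rates we prove that the current fluctuations converge to the stochastic heat equation with Neumann boundary condition if and only if the diffusive length and the variance of the number of particles within that length both diverge. The same condition is necessary and sufficient for the current at the origin to converge to a fractional Brownian motion of Hurst exponent $\frac14$. When the variance per site is bounded below, the convergence is locally uniform in space and time, and we obtain error bounds of optimal order. The main tool is an explicit Boltzmann--Gibbs inequality which needs neither monotonicity nor a spectral gap.
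\end{abstract}

\maketitle

\section{Introduction}

In the \emph{Atlas model}, infinitely many Brownian particles move on the line and the leftmost one is pushed to the right. Dembo and Tsai \cite{DT} proved that its equilibrium fluctuations are described by the stochastic heat equation on the half-line with Neumann boundary condition, and that the leftmost particle rescales to a fractional Brownian motion of Hurst exponent $\frac14$.

Hern\'andez, Jara and Valentim \cite{HJV} introduced a lattice version. The gaps between exclusion particles form a zero-range process with constant rate and a source of intensity $\lambda$ at the origin, and displacements of particles become currents. They took $\lambda=1-b/n$, so that the density is of order $n$, and used the time scale $n^4$. They obtained the stochastic heat equation for the current tested against smooth functions, and fractional Brownian motion for the finite-dimensional distributions of the current at the origin. They also suggested an extension to the rates $g(k)=k^\gamma$, $0<\gamma<1$. Hern\'andez and Simon \cite{HS} added a weak asymmetry and allowed $\lambda=1-bn^{-\beta}$ with $\beta\le1$, on the time scale $n^{2+2\beta}$, noting that this range might not be sharp. In both papers the diffusive length is at least of the order of the density, and the proof rests on the spectral gap estimate of Morris \cite{Mor}.

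More is known at fixed density. We mention \cite{LV} for a driven tracer, \cite{GNR} for boundary-driven zero-range processes, and \cite{PS,Tsu} for functional limit theorems for the current of the symmetric exclusion process.

Which rates, densities and time scales lead to the stochastic heat equation? We answer this question for nondecreasing rates. Let $\chi$ be the variance of the number of particles at a site, let $T$ be the time scale, and let $N=\sqrt{\lambda T/\chi}$ be the diffusive length. Convergence holds if and only if
\[
N\to\infty\qquad\text{and}\qquad\chi N\to\infty .
\]
The rate itself may change along the sequence. For the model of \cite{HJV} this means that every time scale $T\gg n^2$ works, and no other. For the symmetric model of \cite{HS} it allows every $\beta>0$. It also covers $g(k)=k^\gamma$ for every $\gamma>0$. In these examples we prove that the current converges locally uniformly in space and time, without test functions. We also determine the variance of the current up to an error which is bounded in time, and we show that the current stays within logarithmic mean square distance of the solution of a linear equation. Both orders are optimal.

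The difficulty lies in the \emph{Boltzmann--Gibbs principle} of Brox and Rost \cite{BR}, which replaces the jump rate by a linear function of the density. The quantitative version of Gon\c calves and Jara \cite{GJ}, used in \cite{HJV}, requires a spectral gap. Gon\c calves, Jara and Simon \cite{GJS} avoided the gap for polynomial observables of exchange dynamics, and Hayashi \cite{Hay} used integration by parts for a class of asymmetric zero-range processes. We also integrate by parts, with two further ingredients. The first is the Stein kernel of the one-site measure \cite{Ste,CP}. It turns the Boltzmann--Gibbs error into an exact divergence plus a product of two centered factors, one of which is again the jump rate. The second is an inequality in which the cost of handling that factor appears on both sides, so that it can be absorbed. The outcome is Proposition \ref{BG}, which involves the rate only through the first two moments of the Stein kernel and the variance $\chi$.

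The article is organized as follows. Section \ref{s2} contains the model and the results. In Section \ref{s3} we construct the process and collect estimates on additive functionals. The main theorems are proved in Section \ref{s4}. In Section \ref{s5} we treat fixed non-monotone rates and discuss the hypotheses.

\section{Notation and definitions}\label{s2}

\subsection{The model}

Let $\bb N=\{1,2,\dots\}$, $\bb N_0=\bb N\cup\{0\}$ and $\Omega=\bb N_0^{\bb N}$. An \emph{interaction rate} is a function $g:\bb N_0\to[0,\infty)$ which vanishes exactly at $0$. Let $\lambda>0$ be such that
\[
\nu(k)=\frac1Z\,\frac{\lambda^k}{g(1)\cdots g(k)},\qquad k\in\bb N_0,
\]
can be normalized to be a probability, and put $\mu=\nu^{\otimes\bb N}$. Throughout we assume that
\begin{equation}\label{standing}
\sum_k\big(k^2+g(k)^2\big)\nu(k)<\infty .
\end{equation}
This is automatic if $g$ is nondecreasing and grows at most exponentially. No uniformity in \eqref{standing} will be required along sequences of models.

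Let $\delta_x$ be the configuration with a single particle at $x\in\bb N$. We use the conventions $\delta_0=0$ and $g(\eta(0))=\lambda$. The \emph{zero-range process with a source} has generator
\[
LH(\eta)=\sum_{x,y\in\bb N_0,\ |x-y|=1}g(\eta(x))\big[H(\eta-\delta_x+\delta_y)-H(\eta)\big]
\]
on local functions, that is, functions of finitely many coordinates. We denote by $\{\eta_t;t\ge0\}$ the stationary reversible process with marginal $\mu$, constructed in Section \ref{s3.1}. The discrete Atlas model of \cite{HJV} is the case $g(k)=\mathbf 1\{k\ge1\}$.

Let $\rho$ and $\chi$ be the mean and the variance of $\nu$. The diffusion coefficient is $D=\lambda/\chi$. The normalized \emph{Stein kernel} of $\nu$ and its second moment are
\begin{equation}\label{theta}
\theta(k)=\frac1{\chi\nu(k)}\sum_{j>k}(j-\rho)\nu(j),\qquad \kappa=\sum_k\theta(k)^2\nu(k).
\end{equation}
We have $\theta\ge0$ and $\sum_k\theta(k)\nu(k)=1$, so that $\kappa\in[1,\infty]$. The letters $C,c$ stand for positive universal constants which may change from line to line; subscripts indicate dependence on parameters.

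\subsection{The current fluctuations}

For $x\in\bb N_0$, let $J_t(x)$ be the number of jumps from $x$ to $x+1$ minus the number of jumps from $x+1$ to $x$ up to time $t$. As in \cite{HJV}, we combine the current with the initial fluctuations:
\[
h_t(x)=J_t(x)-\sum_{y=1}^x\big(\eta_0(y)-\rho\big).
\]
In particular $h_t(0)=J_t(0)$. Consider any sequence of models $(g_n,\lambda_n)$ and of time scales $T_n>0$, and attach the index $n$ to the corresponding objects. The \emph{current fluctuation field} is
\[
X^n_t(z)=\frac{h^n_{tT_n}(\lfloor N_nz\rfloor)}{\sqrt{\chi_nN_n}},\qquad N_n=\sqrt{D_nT_n},\qquad t,z\ge0 .
\]

\subsection{The scaling limit}

Let $B$ be a standard Brownian motion and $\dot{\mc W}$ an independent space-time white noise. Let $G_t$ be the kernel of $e^{t\partial_z^2}$ on $[0,\infty)$ with Neumann boundary condition. The continuous Gaussian field
\begin{equation}\label{SHE}
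X_t(z)=\int_0^\infty G_t(z,z')B(z')\,dz'+\sqrt2\int_0^t\!\!\int_0^\infty G_{t-s}(z,z')\,\mc W(ds\,dz')
\end{equation}
solves $\partial_tX=\partial_z^2X+\sqrt2\,\dot{\mc W}$ with Neumann boundary condition and $X_0=B$. We say that $X^n$ converges \emph{locally uniformly} to $X$ if the fields can be coupled so that $\sup_{[0,K]^2}|X^n-X|\to0$ in probability for each $K$. The relevant condition is
\begin{equation}\label{cond}
N_n\to\infty\qquad\text{and}\qquad\chi_nN_n\to\infty .
\end{equation}

\begin{theorem}\label{t1}
\leavevmode
\begin{itemize}
\item[i)] If each $g_n$ is nondecreasing, the finite-dimensional distributions of $X^n$ converge to those of $X$ if and only if \eqref{cond} holds.
\item[ii)] If each $g_n$ is nondecreasing, $N_n\to\infty$ and $\chi_nN_n/(\log N_n)^4\to\infty$, then $X^n$ converges locally uniformly to $X$. In particular, when $\inf_n\chi_n>0$, locally uniform convergence holds if and only if $N_n\to\infty$.
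\item[iii)] For arbitrary rates, the finite-dimensional distributions converge whenever $N_n/\kappa_n\to\infty$ and $\chi_nN_n\to\infty$.
\end{itemize}
\end{theorem}

Condition \eqref{cond} remains necessary if one looks only at the origin and allows any normalization.

\begin{theorem}\label{t2}
Let each $g_n$ be nondecreasing. There exist $\sigma_n>0$ such that $\{J^n_{tT_n}(0)/\sigma_n;t\ge0\}$ converges in finite-dimensional distributions to a standard fractional Brownian motion of Hurst exponent $\frac14$ if and only if \eqref{cond} holds. One can then take $\sigma_n^2=4\chi_nN_n/\sqrt\pi$. Under the hypotheses of Theorem \ref{t1} ii), the convergence is uniform on compact time intervals.
\end{theorem}

The next result is non-asymptotic. Let $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$ on $\bb N_0$, with $f(-1):=f(0)$, and let $p_t(x,y)$ be the kernel of $e^{t\Delta}$. Define the martingales
\[
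M_t(x)=J_t(x)-\int_0^t\big(g(\eta_s(x))-g(\eta_s(x+1))\big)ds
\]
and the solution of the linear equation driven by them,
\begin{equation}\label{udef}
u_t(x)=\sum_yp_{Dt}(x,y)h_0(y)+\int_0^t\sum_yp_{D(t-s)}(x,y)\,dM_s(y).
\end{equation}

\begin{theorem}\label{t3}
For every $(g,\lambda)$ with $\kappa<\infty$, every $t>0$ and every $x\in\bb N_0$,
\begin{gather}
\Big|\bb E\big[J_t(x)^2\big]-2\chi\int_0^{Dt}p_s(x,x)\,ds\Big|\le C\chi\kappa,\label{var}\\
\Big|\bb E\big[J_t(0)^2\big]-4\chi\sqrt{Dt/\pi}\,\Big|\le C\chi\kappa,\label{var0}\\
\bb E\big[(h_t(x)-u_t(x))^2\big]\le C\chi\kappa\log\big(2+\sqrt{Dt}/\kappa\big).\label{path}
\end{gather}
If $g$ is nondecreasing, then $\chi\kappa\le C(1+\chi)$. The orders of these bounds cannot be improved in general. For $g(k)=k$ we have $\kappa=1$, and the left-hand side of \eqref{var0} tends to $\chi$ as $t\to\infty$. For the discrete Atlas model with $\lambda\ge\frac12$ and $Dt\ge C$,
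\begin{equation}\label{lower}
\bb E\big[(h_t(0)-u_t(0))^2\big]\ge c\chi\log(Dt).
\end{equation}
\end{theorem}

For the discrete Atlas model, $\chi=\lambda/(1-\lambda)^2$, $D=(1-\lambda)^2$, $\theta(k)=(1-\lambda)(k+1)$ and $\kappa=1+\lambda$. The three theorems therefore give the following.

\begin{corollary}
For the discrete Atlas model, the finite-dimensional convergence in Theorems \ref{t1} and \ref{t2} holds if and only if $\lambda_n^2(1-\lambda_n)^2T_n\to\infty$. It is then locally uniform if $\inf_n\lambda_n>0$. For all $\lambda\in(0,1)$ and $t>0$,
\[
\Big|\bb E\big[J_t(0)^2\big]-\frac{4\lambda}{1-\lambda}\sqrt{\frac t\pi}\,\Big|\le\frac{C\lambda}{(1-\lambda)^2}.
\]
\end{corollary}

With $\lambda_n=1-b/n$ and $T_n=n^4$, we find that $n^{-3/2}h^n_{tn^4}(\lfloor nz\rfloor)$ converges locally uniformly to $b^{-1/2}X_t(z/b)$. Integration against a test function recovers the main theorem of \cite{HJV}.\footnote{In the arXiv version of \cite{HJV} the theorem is stated with zero initial condition. The field defined there contains the initial density fluctuations, whose Gaussian limit is computed in Section 4.2 of that paper.} For $g(k)=k^\gamma$ and $\lambda_n\to\infty$, Laplace's method gives $\rho_n\sim\lambda_n^{1/\gamma}$ and $\chi_n\sim\rho_n/\gamma$, so the condition becomes $T_n\gg\rho_n^{1-\gamma}$.

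\section{On additive functionals of Markov processes}\label{s3}

We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\mu)$, and
\[
\bar\eta_x=\eta(x)-\rho,\qquad \bar g_x=g(\eta(x))-\lambda ,
\]
so that $\bar g_0=0$. The relation $g(k)\nu(k)=\lambda\nu(k-1)$ gives
\begin{equation}\label{shift}
\int g(\eta(x))F(\eta-\delta_x)\,d\mu=\lambda\int F\,d\mu,\qquad x\in\bb N_0 .
\end{equation}

\subsection{Construction of the process}\label{s3.1}

The classical construction \cite{And} assumes that $g$ is Lipschitz, so we give one which needs only \eqref{standing}. To each ordered pair $(x,y)$ of neighbors in $\bb N_0$ attach an independent Poisson point process of unit intensity on $[0,\infty)^2$. Let $\eta^K$ be the process on $\{1,\dots,K\}$ in which, at each point $(s,v)$ attached to $(x,y)$, a particle moves from $x$ to $y$ if $v\le g(\eta^K_{s-}(x))$. The sites $0$ and $K+1$ are reservoirs, at which $g$ is replaced by $\lambda$. All these processes start from the same configuration of law $\mu$. By \eqref{shift} they are reversible and have finite mean jump rate, so they are stationary and do not explode.

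\begin{lemma}\label{constr}
For fixed $x$ and $t$, the probability that $\eta^K$ and $\eta^{K'}$ differ on $\{1,\dots,x\}\times[0,t]$ tends to $0$ as $K\to\infty$, uniformly in $K'>K$.
\end{lemma}

\begin{proof}
Let $s_y$ be the first time at which the processes differ on $\{1,\dots,y\}$. If $y<K$ and $s_y<\infty$, then at time $s_y$ exactly one of them has a jump from $y+1$ to $y$, and $s_{y+1}<s_y$. Choose $r=\lfloor(K-x)/3\rfloor$ disjoint triples of consecutive sites in $\{x,\dots,K-1\}$, and put $\delta=2t/r$. Call a triple \emph{fast} if, in one of the two processes, a leftward jump into one of its sites occurs by time $t$ and is followed by another such jump within time $\delta$.

If $s_x\le t$, then for at least half of the triples the three times $s_y$ lie within $\delta$ of each other. Two of these three jumps belong to the same process, so these triples are fast.

By \eqref{shift}, the configurations seen just after the jumps from $y+1$ to $y$ have intensity $g(\eta(y))\mu(d\eta)\,ds$. Starting from $\mu$, a leftward jump into a given triple occurs before time $\delta$ with probability at most $3\lambda\delta$. By the Markov property and the Cauchy--Schwarz inequality, a triple is fast with probability at most $6t\|g(\eta(1))\|\sqrt{3\lambda\delta}$. Markov's inequality shows that $\bb P(s_x\le t)$ is at most twice this quantity.
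\end{proof}

Thus $\eta^K$ converges locally in probability to a stationary reversible process $\eta$ which obeys the same jump rule on all of $\bb N$. Apply Lemma \ref{constr} from time $s$ on, and let $K'\to\infty$ and then $K\to\infty$. This shows that $\eta_{s+t}$ is a function, not depending on $s$, of $\eta_s$ and the Poisson points after time $s$. Hence $\eta$ is Markov. Its semigroup $P_t=e^{tL}$ is self-adjoint and strongly continuous on $L^2(\mu)$.

\subsection{Kipnis--Varadhan inequality}

For $V\in L^2(\mu)$, real or complex, let $\sigma_V$ be its spectral measure for $-L$. For $m>0$ define
\[
\|V\|_{-1,m}^2=\int\frac{\sigma_V(d\xi)}{m+\xi},\qquad \|V\|_{-1}=\lim_{m\to0}\|V\|_{-1,m}.
\]
Note that $\sigma_V=\sigma_{\operatorname{Re}V}+\sigma_{\operatorname{Im}V}$. By \eqref{shift}, the Dirichlet form of a local function is
\[
\mc E(H)=\lambda\sum_{x\ge0}\int\big(H(\eta+\delta_{x+1})-H(\eta+\delta_x)\big)^2d\mu .
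\]
For real $V$ we have
\begin{equation}\label{variational}
\|V\|_{-1,m}^2=\sup_H\big\{2\<V,H\>-m\|H\|^2-\mc E(H)\big\},
\end{equation}
where $H$ runs over bounded local functions or, equivalently, over local functions in $L^2(\mu)$ with $\mc E(H)<\infty$. Indeed, for the chain $\eta^K$ this is the usual variational formula, with $H$ depending on the first $K$ sites. For local $V$ the time correlations converge as $K\to\infty$ by Lemma \ref{constr}, and the general case follows by density.

We need the inequality of \cite{KV} in a form which keeps track of frequencies.

\begin{proposition}\label{KV}
Let $\{V_s;0\le s\le t\}$ be a bounded measurable family of real functions in $L^2(\mu)$ such that $m\|V_s\|^2_{-1,m}\to0$ as $m\to0$. Put $\hat V(\omega)=\int_0^te^{i\omega s}V_s\,ds$. Then
\begin{align}
\bb E\Big[\Big(\int_0^tV_s(\eta_s)\,ds\Big)^2\Big]&=\frac1\pi\int_{\bb R}\int\frac{\xi}{\xi^2+\omega^2}\,\sigma_{\hat V(\omega)}(d\xi)\,d\omega\label{KV1}\\
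&\le\frac2\pi\int_{\bb R}\|\hat V(\omega)\|^2_{-1,|\omega|}\,d\omega\le4\int_0^t\|V_s\|_{-1}^2\,ds.\label{KV2}
\end{align}
\end{proposition}

\begin{proof}
The expectation equals $\iint\<V_s,P_{|s-s'|}V_{s'}\>\,ds\,ds'$, and by hypothesis there is no spectral mass at $\xi=0$. For $\xi>0$ we have $e^{-\xi|s|}=\frac1\pi\int\xi(\xi^2+\omega^2)^{-1}e^{i\omega s}d\omega$, which gives \eqref{KV1}. Then use $\xi/(\xi^2+\omega^2)\le2/(\xi+|\omega|)$ and Plancherel's identity.
\end{proof}

Suprema in time are controlled by the forward-backward decomposition of Lyons and Zheng \cite{LZ}.

\begin{proposition}\label{LZ}
For local $H\in L^2(\mu)$, $\;\bb E[\sup_{s\le t}H(\eta_s)^2]\le C(\|H\|^2+t\,\mc E(H))$.
\end{proposition}

\begin{proof}
We may assume that $\mc E(H)<\infty$. Let $M^H$ and $\hat M^H$ be the Dynkin martingales of $H$ for the process and for its time reversal on $[0,t]$. Both have variance $2t\mc E(H)$ at time $t$. Up to taking left limits in the reversed terms, $2(H(\eta_s)-H(\eta_0))=M^H_s+\hat M^H_{t-s}-\hat M^H_t$. Apply Doob's inequality.
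\end{proof}

\subsection{Integration by parts}

A \emph{flow} is a family $A=(A_x)_{x\in\bb N_0}$ of local functions in $L^2(\mu)$, of which only finitely many are nonzero. Its Hilbert norm and its divergence are
\begin{gather*}
\|A\|^2=\lambda\sum_x\int A_x^2\,d\mu,\\
\dv A(\eta)=\sum_x\big[g(\eta(x))A_x(\eta-\delta_x)-g(\eta(x+1))A_x(\eta-\delta_{x+1})\big].
\end{gather*}
The function $\dv A$ is integrable and has mean zero. The following is a form of Thomson's principle.

\begin{proposition}\label{thomson}
If $V=\dv A+R$ with $V,R\in L^2(\mu)$, then $\|V\|^2_{-1,m}\le\|A\|^2+m^{-1}\|R\|^2$.
\end{proposition}

\begin{proof}
For bounded local $H$, \eqref{shift} gives
\[
2\int H\dv A\,d\mu=2\lambda\sum_x\int A_x(\eta)\big(H(\eta+\delta_x)-H(\eta+\delta_{x+1})\big)d\mu\le\|A\|^2+\mc E(H).
\]
Also $2\<R,H\>\le m^{-1}\|R\|^2+m\|H\|^2$. Now use \eqref{variational}.
\end{proof}

Let $\iota_x$ be the flow whose component $x$ equals $1$ and whose other components vanish. Then $\dv\iota_x=\bar g_x-\bar g_{x+1}$, and so $\bar g_y=-\dv\sum_{x<y}\iota_x$. By Propositions \ref{KV} and \ref{thomson} and truncation, for weights $a_s(y)$ which decay exponentially in $y$, uniformly in $s$,
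\begin{equation}\label{bracket}
\bb E\Big[\Big(\int_0^t\sum_{y\ge1}a_s(y)\bar g_y(\eta_s)\,ds\Big)^2\Big]\le4\lambda\int_0^t\sum_{x\ge0}\Big(\sum_{y>x}a_s(y)\Big)^2ds .
\end{equation}

\section{Proofs}\label{s4}

Dividing $g$ and $\lambda$ by $D$ changes the unit of time and leaves $\nu$ unchanged. From now on we therefore assume that
\[
D=1,\qquad\text{so that}\qquad\lambda=\chi\quad\text{and}\quad T_n=N_n^2 .
\]
We usually omit the index $n$. We first linearize the equation for $h$ and prove tightness. Then we prove the Boltzmann--Gibbs inequality, deduce Theorem \ref{t3}, and identify the limit.

\subsection{The martingale decomposition and the continuity relation}

The martingales $M(x)$ have jumps of size one, no two of them jump together, and
\begin{equation}\label{qv}
\<M(x)\>_t=2\chi t+\int_0^t(\bar g_x+\bar g_{x+1})(\eta_s)\,ds .
\end{equation}
Time reversal on $[0,T]$ preserves the law of the process and changes the sign of the currents. If $\hat M(x)$ are the martingales of the reversed process, then, up to left limits,
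\begin{equation}\label{fb}
2J_t(x)=M_t(x)+\hat M_{T-t}(x)-\hat M_T(x),\qquad 0\le t\le T .
\end{equation}
Conservation of particles reads
\begin{equation}\label{cont}
h_t(x-1)-h_t(x)=\bar\eta_x(\eta_t),\qquad x\ge1 .
\end{equation}

Put $W_x=\bar g_x-\bar\eta_x$ for $x\ge1$ and $W_0=0$. For $f\in\ell^2(\bb N)$, with norm $\|f\|_2$, write $W(f)=\sum_xf(x)W_x$ and $\bar\eta(f)=\sum_xf(x)\bar\eta_x$. By \eqref{shift}, $\<\bar g_x,\bar\eta_x\>=\lambda=\chi$. Hence
\begin{equation}\label{orth}
\<W(f),\bar\eta(f')\>=0\qquad\text{for all }f,f'.
\end{equation}
By \eqref{cont}, $dh_t(x)=\Delta h_t(x)\,dt+(W_x-W_{x+1})(\eta_t)\,dt+dM_t(x)$. Duhamel's formula and a summation by parts give $h=u+e$, where
\begin{equation}\label{duhamel}
e_t(x)=\int_0^tW(q^x_{t-s})(\eta_s)\,ds,\qquad q^x_s(y)=p_s(x,y)-p_s(x,y-1),\quad y\ge1 .
\end{equation}
All sums converge in $L^2$, thanks to the rapid decay of the kernels.

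Let $\eps=\eps(\alpha)=4\sin^2(\alpha/2)$ and $\psi_x(\alpha)=\cos(\alpha(x+\frac12))$. Then
\begin{equation}\label{fourier}
p_t(x,y)=\frac2\pi\int_0^\pi e^{-t\eps}\psi_x\psi_y\,d\alpha,\qquad
q^x_t(y)=-\frac2\pi\int_0^\pi\sqrt\eps\,e^{-t\eps}\psi_x\sin(\alpha y)\,d\alpha .
\end{equation}
If $f(y)=\frac2\pi\int_0^\pi\varphi(\alpha)\sin(\alpha y)\,d\alpha$, we call $\varphi$ the sine transform of $f$. It satisfies $\|f\|_2^2=\frac2\pi\int_0^\pi|\varphi|^2d\alpha$.

The covariance of $u$ depends only on $\chi$. For $g(k)=k$ we have $W=0$ and $u=h$. Together with \eqref{cont}, this shows that for every $g$
\begin{equation}\label{static}
\bb E\big[(u_t(x)-u_t(y))^2\big]=\bb E\big[(h_t(x)-h_t(y))^2\big]=\chi|x-y|.
\end{equation}
Moreover,
\begin{equation}\label{uinc}
u_t(x)-u_0(x)=\bar\eta\Big(\int_0^tq_s^x\,ds\Big)(\eta_0)+\int_0^t\sum_yp_{t-s}(x,y)\,dM_s(y).
\end{equation}
The two terms are orthogonal, and \eqref{fourier} gives
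\begin{equation}\label{uvar}
\begin{split}
\bb E\big[(u_t(x)-u_0(x))^2\big]&=\frac{2\chi}\pi\int_0^\pi\frac{(1-e^{-t\eps})^2+1-e^{-2t\eps}}{\eps}\,\psi_x^2\,d\alpha\\
&=2\chi\int_0^tp_s(x,x)\,ds\le C\chi\sqrt t .
\end{split}
\end{equation}
For $x=0$, the substitution $v=2\sin(\alpha/2)$ yields
\begin{equation}\label{origin}
4\sqrt{t/\pi}-2\int_0^tp_s(0,0)\,ds=\frac4\pi\int_0^\infty(1-e^{-tv^2})\,\frac{1-\sqrt{(1-v^2/4)_+}}{v^2}\,dv .
\end{equation}
This quantity increases from $0$ to $1$ as $t$ goes from $0$ to $\infty$.

\subsection{The one-site measure}

Write $\nabla\phi(k)=\phi(k+1)-\phi(k)$. If $\nabla\phi$ has finite support, summation by parts in \eqref{theta} gives
\begin{equation}\label{stein}
\sum_k(k-\rho)\phi(k)\nu(k)=\chi\sum_k\theta(k)\nabla\phi(k)\nu(k).
\end{equation}
The bound on $\kappa$ below is a discrete version of the standard route from log-concavity to a Poincar\'e inequality; compare \cite{Bob}.

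\begin{lemma}\label{onesite}
For every rate, $\int|\bar\eta_1|^3d\mu\le\chi(1+2\sqrt{\chi\kappa})$. If $g$ is nondecreasing, then
\[
\chi\kappa\le C(1+\chi)\qquad\text{and}\qquad\int e^{s\bar\eta_1}d\mu\le e^{C\chi s^2}\quad\text{for }|s|\le\frac c{1+\sqrt\chi}.
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence, \eqref{stein} applies to $\phi(k)=(k-\rho)|k-\rho|$. Since $\nabla\phi(k)\le1+2|k-\rho|$, the first claim follows from the Cauchy--Schwarz inequality.

Let $g$ be nondecreasing, let $k_*$ be a mode of $\nu$, and put $w=1/\nu(k_*)$. Chebyshev's inequality gives $1\le w\le C(1+\sqrt\chi)$. The ratio $\nu(k+1)/\nu(k)$ is nonincreasing, so comparison with $k=k_*$ yields
\begin{equation}\label{hazard}
\nu((k,\infty))\le w\nu(k)\quad(k\ge k_*),\qquad \nu([0,k])\le w\nu(k)\quad(k\le k_*).
\end{equation}
Let $\phi(k_*)=0$ and let $\nabla\phi$ have finite support. Write $\phi(k)^2$ as a sum of increments starting from $k_*$ and use \eqref{hazard}. With norms taken in $L^2(\nu)$,
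\[
\|\phi\|^2\le w\sum_k|\nabla(\phi^2)(k)|\,\nu(k)\le w\big(2\|\phi\|\,\|\nabla\phi\|+\|\nabla\phi\|^2\big).
\]
Thus $\|\phi\|\le3w\|\nabla\phi\|$. By \eqref{stein}, $\chi\sum\theta\,\nabla\phi\,\nu\le3w\sqrt\chi\,\|\nabla\phi\|$. As $\nabla\phi$ is an arbitrary finitely supported function, $\chi\kappa\le9w^2\le C(1+\chi)$.

Let $Y,Y'$ be independent with law $\nu$. By \eqref{hazard}, each tail of $\nu$ is multiplied by at most $w/(1+w)$ at each step away from $k_*$. Also $1-\nu(k_*)\le P(Y\ne Y')\le2\chi$. Hence
\[
P(|Y-k_*|>j)\le\min(1,2\chi)\,e^{-j/(2w)},\qquad j\in\bb N_0,
\]
and therefore $E[(Y-k_*)^2e^{|Y-k_*|/(4w)}]\le C\min(1,\chi)w^2\le C\chi$. For $|s|\le1/(8w)$, Jensen's inequality and convexity give
\[
E e^{s(Y-\rho)}\le E\cosh(s(Y-Y'))\le E\cosh(2s(Y-k_*))\le1+C\chi s^2 .\qedhere
\]
\end{proof}

\subsection{Tightness}

We use the following martingale central limit theorem \cite[Theorem 7.1.4]{EK}.

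\begin{proposition}\label{mclt}
Let $M^n$ be square-integrable martingales starting at $0$, with continuous brackets and with jumps bounded by constants which tend to $0$. Suppose that $\<M^n\>_t\to b(t)$ in probability for each $t$, where $b$ is deterministic and continuous. Then $M^n$ converges in distribution, uniformly on compact intervals, to the continuous centered Gaussian martingale with variance $b(t)$.
\end{proposition}

\begin{proposition}\label{tight}
Under the hypotheses of Theorem \ref{t1} ii), for all $K\ge1$ and $r>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\bb P\Big(\sup_{\substack{s,t,z,z'\in[0,K]\\|t-s|+|z-z'|\le\delta}}|X^n_t(z)-X^n_s(z')|>r\Big)=0 .
\]
\end{proposition}

\begin{proof}
Let $\ell\le N/4$ be a power of $2$, and let $h^\ell_t(i)$ be the average of $h_t$ over the block $\{i\ell,\dots,(i+1)\ell-1\}$. By \eqref{cont},
\[
h_t^\ell(i)-h_t^\ell(i+1)=\bar\eta(a)(\eta_t),\qquad a(y)=\big(1-|y-(i+1)\ell|/\ell\big)_+ .
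\]
Put $\beta=c/(1+\sqrt{\chi\ell})$ and $H=\exp(\pm\beta\bar\eta(a)/2)$. Lemma \ref{onesite} gives $\|H\|^2\le C$. Since $a(0)=0$,
\[
\mc E(H)=\chi\|H\|^2\sum_{x\ge0}\big(e^{\pm\beta a(x+1)/2}-e^{\pm\beta a(x)/2}\big)^2\le C\chi\beta^2/\ell\le C/\ell^2 .
\]
By Proposition \ref{LZ} and Markov's inequality,
\[
\bb P\Big(\sup_{t\le KN^2}|h_t^\ell(i)-h_t^\ell(i+1)|>5\beta^{-1}\log(N/\ell)\Big)\le C_K(\ell/N)^3 .
\]

Fix $\gamma\in(0,\frac14)$, and let $\ell_0$ be the largest power of $2$ not exceeding $\gamma N$. Take a union bound over $\ell\le\ell_0$ and $i\le(K+1)N/\ell$. With probability at least $1-C_K\gamma^2$, none of the events above occurs. The average over a block differs from the average over either of its halves by half the difference between the halves. Summing over scales, we find that on the good event
\[
|h_t(x)-h_t^{\ell_0}(i)|\le C\sum_{\ell\le\ell_0}(1+\sqrt{\chi\ell})\log\frac N\ell\le C(\log N)^2+C\sqrt{\chi N\gamma}\,\log\frac1\gamma
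\]
whenever $t\le KN^2$, $x\le KN$, and $x$ lies in block $i$ or in an adjacent block of length $\ell_0$. After division by $\sqrt{\chi N}$, this bound vanishes as $n\to\infty$ and then $\gamma\to0$.

It remains to show, for fixed $\gamma$ and $i$, that $t\mapsto h^{\ell_0}_{tN^2}(i)/\sqrt{\chi N}$ is asymptotically equicontinuous. By \eqref{fb}, it suffices to prove this for the martingale
\[
\frac1{\ell_0\sqrt{\chi N}}\sum_{x=i\ell_0}^{(i+1)\ell_0-1}M_{tN^2}(x).
\]
Its jumps tend to zero. By \eqref{qv} and \eqref{bracket}, its bracket is $2tN/\ell_0$ plus a centered term of variance at most $C_{K,\gamma}/(\chi N)$. Since $N/\ell_0\in[1/\gamma,2/\gamma]$, Proposition \ref{mclt} shows that every subsequence has a further subsequence which converges to a Brownian motion.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}

The next inequality is the core of the article.

\begin{proposition}[Boltzmann--Gibbs inequality]\label{BG}
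If $\kappa<\infty$, then for all $m>0$ and $f\in\ell^2(\bb N)$,
\[
\|W(f)\|^2_{-1,m}\le4\chi(\kappa-1)\big(\kappa+m^{-1/2}\big)\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is real and finitely supported.

\emph{Step 1: an exact identity.} Since $\lambda=\chi$ and $g(k)\nu(k)=\lambda\nu(k-1)$, definition \eqref{theta} gives
\begin{equation}\label{steineq}
g(k)\theta(k-1)-\lambda\theta(k)=k-\rho,\qquad k\ge0,
\end{equation}
where the first term is zero for $k=0$. Put $\bar\theta_x=\theta(\eta(x))-1$. This function is centered and has variance $\kappa-1$. For $x\ge1$,
\begin{align*}
\dv(\bar\theta_x\iota_x)&=g(\eta(x))\big(\theta(\eta(x)-1)-1\big)-g(\eta(x+1))\bar\theta_x\\
&=\bar\eta_x-\bar g_x-\bar\theta_x\bar g_{x+1}.
\end{align*}
In other words,
\begin{equation}\label{key}
W_x=-\dv(\bar\theta_x\iota_x)-\bar\theta_x\,\bar g_{x+1}.
\end{equation}

\emph{Step 2: reduction to one site.} Call a pair $(A,R)$ \emph{admissible} if $A$ is a flow with $A_0=0$, $R\in L^2(\mu)$ is local, and $\bar g_1=\dv A+R$. Then $R$ is centered. Define the cost of the pair by
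\[
\Gamma(A,R)=\chi+\|A\|^2+m^{-1}\|R\|^2,
\]
and let $\Gamma$ be the infimum of the cost. The pair $(0,\bar g_1)$ is admissible by \eqref{standing}, so $\Gamma<\infty$.

Fix an admissible pair, and let $S_xA$ and $S_xR$ be its translates by $x$ sites to the right. They depend only on the sites $y>x$, and $(S_xA)_y=0$ for $y\le x$. We have $\bar g_{x+1}=\dv S_xA+S_xR$. No term of $\dv S_xA$ involves a change at site $x$, so $\bar\theta_x\dv S_xA=\dv(\bar\theta_xS_xA)$. By \eqref{key}, $W(f)=\dv A^f+R^f$ with
\[
A^f=-\sum_xf(x)\,\bar\theta_x(\iota_x+S_xA),\qquad R^f=-\sum_xf(x)\,\bar\theta_x\,S_xR .
\]
In each sum the terms are mutually orthogonal. Indeed, in a product of the terms with indices $x<x'$, the factor $\bar\theta_x$ is centered and independent of all the other factors. Moreover, $\iota_x$ and $S_xA$ have no nonzero component in common. Therefore
\begin{equation}\label{cost}
\|A^f\|^2+m^{-1}\|R^f\|^2=(\kappa-1)\,\Gamma(A,R)\,\|f\|_2^2 .
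\end{equation}
By Proposition \ref{thomson}, it suffices to show that $\Gamma\le4\chi(\kappa+m^{-1/2})$.

\emph{Step 3: closing the estimate.} Take $f=\ell^{-1}\mathbf 1_{\{1,\dots,\ell\}}$ and $A'=\sum_{x=1}^\ell(1-x/\ell)\iota_x$. Then $\dv A'=\bar g_1-\sum_xf(x)\bar g_x$, and so
\[
\bar g_1=\dv(A'+A^f)+\bar\eta(f)+R^f .
\]
This is again an admissible decomposition. The components of $A'$ are constant and those of $A^f$ are centered, so these two flows are orthogonal. Each $\bar\theta_xS_xR$ is a product of two independent centered factors depending on disjoint sets of sites, so $R^f$ is orthogonal to $\bar\eta(f)$. We have $\|A'\|^2\le\chi\ell/3$ and $\|\bar\eta(f)\|^2=\chi/\ell$. Using \eqref{cost} and taking the infimum over $(A,R)$, we obtain
\[
\Gamma\le\chi\Big(1+\frac\ell3+\frac1{m\ell}\Big)+\frac{\kappa-1}\ell\,\Gamma .
\]
Choose $\ell=\lceil2\kappa+m^{-1/2}\rceil$. The last term is at most $\Gamma/2$, and hence
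\[
\Gamma\le2\chi\big(1+\kappa+\tfrac43m^{-1/2}\big)\le4\chi\big(\kappa+m^{-1/2}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s4.5}

The bound on $\chi\kappa$ is in Lemma \ref{onesite}. The assertion about $g(k)=k$ follows from \eqref{uvar} and \eqref{origin}, because in that case $\theta\equiv1$ and $h=u$.

\begin{proof}[Proof of \eqref{path}]
Let $\ell=\lceil\kappa\rceil$, and let $\tilde e_t$ and $\tilde\psi$ be the averages of $e_t(y)$ and $\psi_y$ over $x\le y<x+\ell$. By \eqref{static}, $\bb E[(e_t(x)-\tilde e_t)^2]\le4\chi\ell$, so it suffices to bound $\tilde e_t$. We have $|\tilde\psi(\alpha)|\le\min(1,\pi/(\ell\alpha))$ and
\begin{equation}\label{timeft}
\Big|\int_0^te^{-(\eps+i\omega)s}ds\Big|\le\frac C{\eps+|\omega|+1/t}.
\end{equation}
By \eqref{duhamel}, \eqref{fourier}, \eqref{KV2} and Proposition \ref{BG},
\begin{align*}
\bb E[\tilde e_t^{\,2}]&\le C\chi\kappa\int_0^\pi\!\!\int_{\bb R}\frac{(\kappa+|\omega|^{-1/2})\,\eps\,\tilde\psi^2}{(\eps+|\omega|+1/t)^2}\,d\omega\,d\alpha\\
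&\le C\chi\kappa\int_0^\pi\tilde\psi^2\big(\kappa+(\eps+1/t)^{-1/2}\big)d\alpha .
\end{align*}
Now $\kappa\int\tilde\psi^2d\alpha\le C$ and $(\eps+1/t)^{-1/2}\le C\min(\sqrt t,1/\alpha)$. Splitting the remaining integral at $\alpha=1/\ell$, we see that it is at most $C\log(2+\sqrt t/\ell)$.
\end{proof}

\begin{proof}[Proof of \eqref{var} and \eqref{var0}]
By \eqref{origin}, it suffices to prove \eqref{var}. We have $J_t(x)=u_t(x)-u_0(x)+e_t(x)$. If $\sqrt t\le\kappa$, the claim follows from \eqref{uvar} and \eqref{path}. For larger $t$ we use reversibility to cancel the logarithm.

Omit $x$ from the notation and put $V_s=W(q_s)$. By \eqref{duhamel} and \eqref{uinc}, $\bb E[J_t\mid\eta_0]=Q_t(\eta_0)$, where
\[
Q_t=\bar\eta\Big(\int_0^tq_s\,ds\Big)+\int_0^tP_rV_{t-r}\,dr .
\]
The Markov property gives $\bb E[J_t-J_s\mid\eta_s]=Q_{t-s}(\eta_s)$, and time reversal gives $\bb E[J_s\mid\eta_s]=-Q_s(\eta_s)$. Using \eqref{orth}, we get
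\[
\bb E[J_te_t]=\int_0^t\<V_{t-s},Q_{t-s}-Q_s\>\,ds=\tfrac12\bb E[e_t^2]-\mc M(t),
\]
where $\mc M(t)=\int_0^t\int_0^s\<V_{t-s},P_rV_{s-r}\>\,dr\,ds$. Expanding $\bb E[(J_t-e_t)^2]$ and using \eqref{uvar}, we obtain the exact formula
\begin{equation}\label{memory}
\bb E[J_t^2]=2\chi\int_0^tp_s(x,x)\,ds-2\mc M(t).
\end{equation}

The function $\mc M$ is a triple convolution, so its Laplace transform is
\[
\hat{\mc M}(m)=\int W(\hat q_m)\,(m-L)^{-1}W(\hat q_m)\,d\mu ,
\]
where $\hat q_m$ has sine transform $-\sqrt\eps\,\psi_x/(m+\eps)$. This expression is analytic off $(-\infty,0]$. In the sector $|\arg m|\le3\pi/4$ we have $|m+\xi|\ge c(|m|+\xi)$ for all $\xi\ge0$. There, by Proposition \ref{BG},
\begin{gather*}
\|\hat q_m\|_2^2\le C\min(|m|^{-1/2},|m|^{-2}),\\
|\hat{\mc M}(m)|\le C\|W(\hat q_m)\|^2_{-1,|m|}\le C\chi\kappa\big(\kappa+|m|^{-1/2}\big)\|\hat q_m\|_2^2 .
\end{gather*}
The decay at infinity allows us to invert the transform along the contour formed by the rays $\arg m=\pm3\pi/4$, $|m|\ge1/t$, and the arc $|m|=1/t$ which joins them through the positive axis. This gives
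\[
|\mc M(t)|\le C\chi\kappa\int|e^{mt}|\big(\kappa|m|^{-1/2}+|m|^{-1}\big)|dm|\le C\chi\kappa\big(1+\kappa/\sqrt t\big).
\]
For $\sqrt t\ge\kappa$, \eqref{var} now follows from \eqref{memory}.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Here $\nu$ is geometric with ratio at least $\frac12$. Thus $\chi\ge2$, $\kappa\le2$, and the third central moment $\mu_3$ satisfies $\mu_3-\chi\ge\chi^{3/2}$. By \eqref{shift}, $\<W_y,\bar\eta_y^2\>=\chi-\mu_3$.

Let $C_0/t\le\omega\le1/64$, where $C_0$ is a large constant, and put $f=\int_0^te^{-i\omega s}q_s^0\,ds$. By \eqref{fourier} and \eqref{timeft},
\[
\|f\|_2^2\le C\omega^{-1/2},\qquad\|f-\hat q_{i\omega}\|_2\le C\omega^{-1}t^{-3/4}.
\]
The sequence $\hat q_{i\omega}$ solves $(2+i\omega)\hat q(y)-\hat q(y+1)-\hat q(y-1)=-\mathbf 1\{y=1\}$ with $\hat q(0)=0$. Hence $\hat q_{i\omega}(y)=-\zeta^y$ for $y\ge1$, where $\zeta+\zeta^{-1}=2+i\omega$ and $|\zeta|<1$. Since $(1-\zeta)^2=i\omega\zeta$, we have $|1-\zeta^y|\le y\sqrt\omega$.

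Let $\ell=\lfloor1/(8\sqrt\omega)\rfloor$ and $a(y)=(1-|y-\ell|/\ell)_+$. On the support of $a$ we have $\operatorname{Re}\zeta^y\ge\frac34$. If $C_0$ is large enough, it follows that
\[
\Big|\sum_y\operatorname{Re}f(y)\,a(y)^2\Big|\ge c\omega^{-1/2}-C\omega^{-1/2}(\omega t)^{-3/4}\ge c\omega^{-1/2}.
\]
We test with $H=\bar\eta(a)^2$. By independence,
\[
\<W(\operatorname{Re}f),H\>=(\chi-\mu_3)\sum_y\operatorname{Re}f(y)\,a(y)^2 .
\]
Also $\|H\|^2\le C\chi^2\ell^2$ and $\mc E(H)\le C\chi\ell^{-1}(1+\|\bar\eta(a)\|^2)\le C\chi^2$. Optimizing \eqref{variational} over multiples of $H$, we get
\[
\|W(f)\|^2_{-1,\omega}\ge\frac{\<W(\operatorname{Re}f),H\>^2}{\omega\|H\|^2+\mc E(H)}\ge\frac{c\chi}\omega .
\]

The bottom of the spectrum contributes little to this norm. Indeed, for $\delta\in(0,1)$, Proposition \ref{BG} gives
\[
\int_{[0,\delta\omega]}\frac{\sigma_{W(f)}(d\xi)}{\omega+\xi}\le2\delta\|W(f)\|^2_{-1,\delta\omega}\le\frac{C\sqrt\delta\,\chi}\omega .
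\]
Fix a small universal $\delta$. For $\xi>\delta\omega$ we have $\xi/(\xi^2+\omega^2)\ge\delta/(2(\omega+\xi))$. Hence, for $V_s=W(q^0_{t-s})$, the inner integral in \eqref{KV1} is at least $c\chi/\omega$. Integrating over $\omega\in[C_0/t,1/64]$ proves \eqref{lower}.
\end{proof}

\subsection{The convergence}\label{s4.6}

We now prove Theorem \ref{t1}, starting with iii). By \eqref{path},
\[
\frac{\bb E[e_{tN^2}(x)^2]}{\chi N}\le C\,\frac\kappa N\log\Big(2+\sqrt t\,\frac N\kappa\Big)\longrightarrow0
\]
uniformly in $x$, so we may replace $h$ by $u$. Fix finitely many points $(t_j,z_j)$ and real numbers $b_j$, and put $x_j=\lfloor Nz_j\rfloor$. We treat separately the contributions of the two terms of \eqref{udef} to $(\chi N)^{-1/2}\sum_jb_ju_{t_jN^2}(x_j)$. Constants $C'$ may depend on these data.

The kernel $p$ is obtained by reflection from that of the simple random walk. It therefore satisfies $Np_{tN^2}(\lfloor Nz\rfloor,\lfloor Nz'\rfloor)\to G_t(z,z')$ for $t>0$, and
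\[
p_r(x,y)\le Cr^{-1/2}e^{-|x-y|/\sqrt r},\qquad r\ge1 .
\]

The initial term is $-(\chi N)^{-1/2}\bar\eta(f)(\eta_0)$, where
\[
f(y)=\sum_jb_j\sum_{y'\ge y}p_{t_jN^2}(x_j,y'),\qquad|f(y)|\le C'e^{-y/(C'N)} .
\]
Its variance converges to that of the corresponding combination of the first terms in \eqref{SHE}. By Lemma \ref{onesite}, the sum of the absolute third moments of its summands is at most
\[
C'\big((\chi N)^{-1/2}+(\kappa/N)^{1/2}\big)\longrightarrow0 .
\]
Lyapunov's theorem gives the Gaussian limit.

For the stochastic integrals, fix $\delta>0$ and discard the times $s>(t_j-\delta)N^2$ in the $j$th integral. The discarded part has variance at most $C'\sqrt\delta$, uniformly in $n$, and the same holds in \eqref{SHE}. What remains is the terminal value of the martingale
\begin{gather*}
\tilde M_t=\frac1{\sqrt{\chi N}}\int_0^{tN^2}\sum_yf_s(y)\,dM_s(y),\\
f_s(y)=\sum_jb_j\,p_{t_jN^2-s}(x_j,y)\,\mathbf 1\{s\le(t_j-\delta)N^2\}.
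\end{gather*}
We have $|f_s(y)|\le C'_\delta N^{-1}e^{-y/(C'N)}$, so the jumps of $\tilde M$ tend to zero. By \eqref{qv},
\[
\<\tilde M\>_t=\frac2N\int_0^{tN^2}\sum_yf_s(y)^2ds+\frac1{\chi N}\int_0^{tN^2}\sum_{y\ge1}\big(f_s(y)^2+f_s(y-1)^2\big)\bar g_y(\eta_s)\,ds .
\]
The first term converges to
\[
2\int_0^t\!\!\int_0^\infty\Big(\sum_jb_jG_{t_j-s}(z_j,z)\mathbf 1\{s\le t_j-\delta\}\Big)^2dz\,ds .
\]
By \eqref{bracket}, the second term has second moment at most $C'_\delta/(\chi N)\to0$. Proposition \ref{mclt} gives the Gaussian limit of $\tilde M$. It gives the same limit after conditioning on events which depend only on $\eta_0$ and whose probabilities are bounded below. Hence $\tilde M$ is asymptotically independent of the initial term. Letting $\delta\to0$ proves iii).

For nondecreasing rates, Lemma \ref{onesite} gives $\kappa/N\le C/N+C/(\chi N)$. Thus iii) shows that \eqref{cond} is sufficient in i). Conversely, suppose that the finite-dimensional distributions converge. Since $X^n_0(z)=0$ when $N_nz<1$, whereas $X_0(z)\ne0$ almost surely for each $z>0$, we must have $N_n\to\infty$. Since $\sqrt{\chi_nN_n}\,X^n_1(0)$ is an integer and $X_1(0)$ is a nondegenerate Gaussian variable, we must have $\chi_nN_n\to\infty$. This proves i). Part ii) follows from i) and Proposition \ref{tight}. \qed

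\subsection{Proof of Theorem \ref{t2}}

The process $X_t(0)$ is centered and Gaussian. It has stationary increments, being a limit of rescaled currents, and its variance is $4\sqrt{t/\pi}$ by \eqref{uvar} and \eqref{origin}. So it is a fractional Brownian motion of Hurst exponent $\frac14$, and the sufficiency statements follow from Theorem \ref{t1}.

For necessity, put $v(t)=\bb E[J_t(0)^2]$. We have $M_t(0)=J_t(0)+\int_0^t\bar g_1(\eta_s)\,ds$. The two terms are respectively odd and even under time reversal, hence orthogonal. Thus
\begin{equation}\label{concave}
v(t)=2\chi t-\bb E\Big[\Big(\int_0^t\bar g_1(\eta_s)\,ds\Big)^2\Big].
\end{equation}
In particular $v(t)\le2\chi t$, and $v$ is concave because $v''(t)=-2\<\bar g_1,P_t\bar g_1\>\le0$.

Suppose that $J_{tT}(0)/\sigma_n$ converges as in the statement. The current is an integer, so $\sigma_n\to\infty$. By Fatou's lemma, $v(T)\to\infty$. If $N\le1$, then $v(T)\le2\chi N^2\le2\chi N$. If $N\ge1$, then $v(T)\le C(1+\chi N)$ by Theorem \ref{t3}. Hence $\chi N\to\infty$.

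Assume now, for a contradiction, that $N\le N_0$ along a subsequence. Along it, $\chi\to\infty$, and so $\kappa\le C$ eventually. By \eqref{var0} there is $t_0\ge N_0^2$, independent of $n$, such that $v(t_0)\ge\chi$. Concavity gives $v(T)\ge\chi T/t_0$.

On the other hand, \eqref{fb}, the Burkholder--Davis--Gundy inequality, \eqref{qv} and \eqref{bracket} give
\[
\bb E[J_T(0)^4]\le\bb E[M_T(0)^4]\le C\,\bb E\big[\<M(0)\>_T^2+\<M(0)\>_T\big]\le C(\chi T)^2,
\]
where we used that $2\chi T\ge v(T)\to\infty$. By the Paley--Zygmund inequality, $J_T(0)^2\ge\chi T/(2t_0)$ with probability bounded below. Since $J_T(0)/\sigma_n$ is tight, $\sigma_n^2\ge c'\chi T$ for some $c'>0$. But then $v(tT)/\sigma_n^2\le2t/c'$, and Fatou's lemma yields $\sqrt t\le2t/c'$ for every $t>0$. This is false for small $t$. \qed

\section{Discussion and generalizations}\label{s5}

\subsection*{General interaction rates}

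For a fixed model, neither monotonicity nor finiteness of $\kappa$ is needed.

\begin{theorem}
Let $(g,\lambda)$ be fixed and satisfy \eqref{standing}, and let $T_n\to\infty$. Then the finite-dimensional distributions of $X^n$ converge to those of $X$.
\end{theorem}

\begin{proof}
Take $D=1$ and $\delta>0$. Truncate the function $k\mapsto k-\rho$ and adjust its values at $0$ and $1$. This produces a finitely supported function $U$, within distance $\delta$ of it in $L^2(\nu)$, such that $\sum U(k)\nu(k)=0$ and $\sum kU(k)\nu(k)=\chi$. The function
\[
\vartheta(k)=\frac1{\chi\nu(k)}\sum_{j>k}U(j)\nu(j)
\]
has finite support and mean one, and it satisfies \eqref{steineq} with $U(k)$ on the right-hand side.

Put $W^U_x=\bar g_x-U(\eta(x))$. The proof of Proposition \ref{BG}, with $\vartheta$ and $U(\eta(x))$ in place of $\theta$ and $\bar\eta_x$, gives
\[
\|W^U(f)\|^2_{-1,m}\le C_U(1+m^{-1/2})\|f\|_2^2 .
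\]
By the computation in the proof of \eqref{path}, with $\ell=1$, the contribution of $W^U$ to $e_t(x)$ has second moment at most $C_U\log(2+t)$. The contribution of $W-W^U$ has $L^2$ norm at most $\delta\int_0^t\|q^x_s\|_2\,ds\le C\delta t^{1/4}$. Hence $\bb E[e_t(x)^2]=o(\sqrt t)$ uniformly in $x$.

The rest of Section \ref{s4.6} uses $\kappa$ only in Lyapunov's condition. Since $\nu$ is now fixed, Lindeberg's condition holds instead.
\end{proof}

This applies, for example, to the condensing rate $g(k)=1+b/k$ at the critical value $\lambda=1$, for every $b>3$.

For sequences of models, monotonicity cannot simply be dropped from Theorem \ref{t1} i). Every probability $\nu$ of full support arises from the rate $g(k)=\lambda\nu(k-1)/\nu(k)$. Let $\nu_n$ give weight $n^{-2}$ to the point $n$, weight $n^{-3}$ to a Poisson law of mean one, and the remaining weight to $0$. Choose $T_n$ so that $N_n=n$. Then $\chi_n\to1$ and \eqref{cond} holds, but $X^n_0(z)\to0$ in probability. For non-monotone sequences we have only the sufficient condition iii).

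\subsection*{The uniform topology at low density}

Condition \eqref{cond} alone does not imply uniform convergence, even for independent particles. Take $g(k)=k$, $\lambda=b/N$ and $T=N^2$, so that $\chi N=b$. Particles are created at rate $b/N$, and each survives for longer than $r\ge1$ with probability at least $cr^{-1/2}$. During a period of length $\delta N^2$, the number of particles created with lifetime above $2\delta'N^2$ is therefore Poisson with mean at least $cb\delta/\sqrt{\delta'}$. This mean is large if $\delta'\ll\delta^2$.

Wait for the first such particle, repeat the argument during the period of length $\delta'N^2$ which follows its creation, and continue in this way. For every $j$, with probability tending to one as $N\to\infty$, there is a time before $T$ at which $j$ created particles are present. The expected number of initial particles lost by time $T$ is at most $Cb$. Hence $\sup_{t\le T}J_t(0)\to\infty$ in probability for each fixed $b$. Letting $b\to\infty$ slowly enough, we obtain a sequence which satisfies \eqref{cond} and for which $\sup_{t\le1}X^n_t(0)\to\infty$ in probability.

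Some additional hypothesis is therefore needed in Theorem \ref{t1} ii) when $\chi_n\to0$. We have not determined the exact threshold in this dilute regime, and we do not expect $(\log N_n)^4$ to be optimal.

\begin{thebibliography}{99}

\bibitem{And} E.~D.~Andjel, Invariant measures for the zero range process, \emph{Ann. Probab.} 10 (1982), 525--547.

\bibitem{Bob} S.~G.~Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{BR} T.~Brox and H.~Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, \emph{Ann. Probab.} 12 (1984), 742--759.

\bibitem{CP} T.~Cacoullos and V.~Papathanasiou, Characterizations of distributions by variance bounds, \emph{Statist. Probab. Lett.} 7 (1989), 351--356.

\bibitem{DT} A.~Dembo and L.-C.~Tsai, Equilibrium fluctuation of the Atlas model, \emph{Ann. Probab.} 45 (2017), 4529--4560.

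\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GJ} P.~Gon\c calves and M.~Jara, Scaling limits of additive functionals of interacting particle systems, \emph{Comm. Pure Appl. Math.} 66 (2013), 649--677.

\bibitem{GJS} P.~Gon\c calves, M.~Jara and M.~Simon, Second order Boltzmann--Gibbs principle for polynomial functions and applications, \emph{J. Stat. Phys.} 166 (2017), 90--113.

\bibitem{GNR} P.~Gon\c calves, A.~Neumann and M.~C.~Ricciuti, Fluctuations of the boundary-driven symmetric zero-range process from the NESS, arXiv:2601.04997.

\bibitem{Hay} K.~Hayashi, Equilibrium fluctuations for totally asymmetric interacting particle systems, arXiv:2201.01987.

\bibitem{HJV} F.~Hern\'andez, M.~Jara and F.~Valentim, Equilibrium fluctuations for a discrete Atlas model, \emph{Stochastic Process. Appl.} 127 (2017), 783--802; arXiv:1507.04786.

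\bibitem{HS} F.~Hern\'andez and M.~Simon, Equilibrium fluctuations for the weakly asymmetric discrete Atlas model, arXiv:1709.06748.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{LV} C.~Landim and S.~B.~Volchan, Equilibrium fluctuations for a driven tracer particle dynamics, \emph{Stochastic Process. Appl.} 85 (2000), 139--158.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Mor} B.~Morris, Spectral gap for the zero range process with constant rate, \emph{Ann. Probab.} 34 (2006), 1645--1664.

\bibitem{PS} M.~Peligrad and S.~Sethuraman, On fractional Brownian motion limits in one dimensional nearest-neighbor symmetric simple exclusion, \emph{ALEA} 4 (2008), 245--255.

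\bibitem{Ste} C.~Stein, \emph{Approximate Computation of Expectations}, Institute of Mathematical Statistics, 1986.

\bibitem{Tsu} K.~Tsunoda, Fluctuations of all tagged particles in the one-dimensional symmetric simple exclusion process, arXiv:2612.28007.

\end{thebibliography}

\end{document}
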